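# How Far the Eigenvalues Determine the Partition Function of Ising Ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the accuracy to which the eigenvalues of the interaction coupling matrix fix the free energy of a homogeneous Ising ferromagnet. If no normalized coupling exceeds $\varepsilon$, this accuracy is of order $\varepsilon^3$ in zero field above the mean-field critical temperature, $\varepsilon^2$ in nonzero field, and $\varepsilon$ at the critical point and on the coexistence line. An explicit formula in the eigenvalues attains it, uniformly in the volume, the dimension and the approach to the critical point. Cospectral circulant matrices show that no formula can do better.

---

The eigenvalues of a translation invariant coupling matrix are easy to compute in any dimension, whereas the partition function of the corresponding Ising model is known only in a few cases. Using an integral representation, Albeverio and Fei [1] showed that for homogeneous systems on a square lattice the eigenvalues determine the partition function. In their proof each eigenvalue stays attached to its Fourier mode, and eigenvalues labelled in this way determine the matrix itself.

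In this paper we find what is determined when the labels are dropped. For all homogeneous ferromagnets we give a formula for the free energy that involves only the distribution of the eigenvalues, with an error bound valid through the phase transition (Theorem 1). We prove a matching lower bound for the difference between cospectral systems (Theorem 2). When the eigenvalues do not accumulate at the largest one, we show that the formula gives the first correction to mean-field theory uniformly in temperature and field (Theorem 3).

The logarithmic term of our formula is the ring sum of the diagrammatic high density expansion of Brout [2], see also [3]. The leading mean-field term was justified in [4,5], with error bounds in [6,7]. The closest rigorous result we know covering all temperatures is that of Deb and Mukherjee [8]. For regular graphs of degree $1/\varepsilon$, at fixed temperature and field, they bound the correction to mean field by $O(\varepsilon)$ without identifying it. On the coexistence line and at the critical point they need a spectral gap, and at the critical point there is an additional logarithmic finite size term. For dense matrices at fixed high temperature and zero field, our formula was proved by Bhowal and Mukherjee [9, Proposition 3.1]. Brennecke and von Soosten [10] used the Lee–Yang theorem to bound the error in the mean-field equations, and it is also our starting point. For a comparison of spectra and Ising partition functions as graph invariants see e.g. [11].

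As in [1], the partition function on $\Lambda$ sites is
$$
Z=\sum_{\{\sigma_i=\pm1\}}\exp\Big\{K\sum_{i,j}C^0_{ij}\sigma_i\sigma_j+K'\sum_i\sigma_i\Big\},
$$
where $C^0$ is symmetric with zero diagonal. We call the system a *homogeneous ferromagnet* if $K\ge0$, $C^0_{ij}\ge0$, and $C^0$ is invariant under a transitive group of permutations of the sites. This includes translation invariant interactions of any range on periodic lattices of any dimension. The common row sum $L>0$ is the link number of [1]. Set
$$
P=C^0/L,\qquad \beta=2KL,\qquad h=K',\qquad p=\Lambda^{-1}\log Z .
$$
We call $p$ the free energy, omitting the factor $-kT$. We assume
$$
0\le P_{ij}\le\varepsilon\le1, \tag{1}
$$
so that $\varepsilon=1/l$ will do for equal couplings to $l$ neighbours. Let $\mu$ be the measure giving mass $1/\Lambda$ to each eigenvalue of $P$.

Fix $B\ge2$ and let $0\le\beta,h\le B$; negative fields follow by symmetry. Unless stated otherwise, $c,C$ and the constants in $O(\cdot)$ and $\asymp$ are positive and depend only on $B$.

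Let $H(x)$ be the entropy of a spin with mean $x$, and let $m$ be the largest solution of $m=\tanh(h+\beta m)$. Put
$$
p_0=\max_{|x|\le1}\{\tfrac12\beta x^2+hx+H(x)\},\quad v=1-m^2,\quad \tau=1-\beta v,\quad t=\max(\tau,\sqrt\varepsilon). \tag{2}
$$
The maximum is attained at $m$. We have $\partial_hp_0=m$, $\partial_\beta p_0=m^2/2$, $\partial_hm=v/\tau$ and $\partial_\beta m=mv/\tau$. Moreover
$$
\tfrac23m^2\le\tau,\qquad \tau\le m^2\ \text{ if }\beta\ge1,\qquad h\le Cm\tau,\qquad \tau\asymp|\beta-1|+h^{2/3}. \tag{3}
$$
The first bound follows from $\beta m\le\operatorname{artanh}m$ and the power series, and the second is immediate. The third follows from $\tanh h\le m\tau$, the tangent line bound at $m$ for the concave function $x\mapsto\tanh(h+\beta x)$. For the last, use $h+(\beta-1)m=\operatorname{artanh}m-m\asymp m^3$. If $\beta>1$ this gives $m^2\asymp\beta-1+h^{2/3}$. If $\beta\le1$ it gives $1-\beta\le\tau\le1-\beta+Ch^{2/3}$, and the first and third bounds give $h^{2/3}\le C\tau$.

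For $0\le b<1$ define
$$
w(b)=\int\frac{b\lambda}{1-b\lambda}\,d\mu,\qquad \Psi_1(b)=-\frac12\int\log(1-b\lambda)\,d\mu,\qquad \Psi=\Psi_1-\frac{w^2}{4}.
$$
By (1), $0\le\int\lambda^kd\mu\le\varepsilon$ for all $k\ge1$. Hence
$$
0\le w\le\frac{\varepsilon b}{1-b},\qquad 0\le w'\le\frac{\varepsilon}{(1-b)^2},\qquad \Psi_1'=\frac{w}{2b}. \tag{4}
$$
Our formula and its error term are
$$
\Phi=p_0+\Psi(1-t),\qquad 
\mathcal E_c=\frac{\varepsilon^3}{t^4}+\frac{m^2\varepsilon^2}{t^3}+\mathbf 1_{\{\beta>1\}}\,\varepsilon\,e^{-cmh/\varepsilon}. \tag{5}
$$
By (3), $\mathcal E_c\le C\varepsilon$ everywhere.

We work with site dependent complex fields. For $z\in\mathbb C^\Lambda$ let
$$
Z(z)=\sum_\sigma e^{\beta\sigma\cdot P\sigma/2+z\cdot\sigma},\qquad M_i=\partial_i\log Z .
$$
Unless stated otherwise, $|\cdot|$ is the maximum norm. Scalars are identified with constant vectors, $\tanh$ acts on each coordinate, and $a_i$ is the $i$-th column of $\beta P$.

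The first lemma collects essentially known facts. Part (a) rests on the Lee–Yang theorem [12], which says that $Z(z)\ne0$ if all $\operatorname{Re}z_j>0$. Part (b) is a complex form of Weitz's recursion [13].

**[Lemma 1].** (a) If all $\operatorname{Re}z_j>0$, then $\operatorname{Re}M_i(z)>0$. Consequently, for $|\zeta|<h$,
$$
|M_i(h+\zeta)-M_i(h)|\le\frac{2|\zeta|}{h-|\zeta|}\,M_i(h). \tag{6}
$$
(b) If $\beta<1$ and $|z|\le c(1-\beta)^{3/2}$, then $Z(z)\neq0$ and $|M(z)|\le C|z|/(1-\beta)$.

**[Proof].** (a) Adding $s$ to $z_i$ multiplies $Z$ by $\cosh s+M_i\sinh s$, and this cannot vanish for $\operatorname{Re}s\ge0$. Hence $\operatorname{Re}M_i>0$ or $M_i=-1$. The second case is excluded by connectedness, since $|M_i|<1$ at real fields. The Schwarz lemma gives (6).

(b) Let $\rho^2=(1-\beta)/2$, and let $Z_i^\pm$ be the part of $Z$ with $\sigma_i=\pm1$. Consider all ferromagnets whose couplings have row sums at most $\beta$. We show by induction on the number of spins that, for $|\operatorname{Im}z|\le\rho^3$, we have $Z_i^\pm\ne0$ and $Z_i^+/Z_i^-=e^{2y_i}$ with $|\operatorname{Im}y_i|\le\rho$. This implies $Z\neq0$ and $M_i=\tanh y_i$.

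If $Z'$ is the partition function with spin $i$ removed, then
$$
Z_i^\pm(z)=e^{\pm z_i}Z'(z\pm a_i). \tag{7}
$$
Pass from $z-a_i$ to $z+a_i$ one coordinate at a time. At coordinate $j$, with $a=\beta P_{ij}$, the function $\frac12\log Z'$ changes by
$$
f(y)=\tfrac12\log\frac{\cosh(y+a)}{\cosh(y-a)},
$$
where $|\operatorname{Im}y|\le\rho$ by induction. The function $f$ is real on the real axis, and in this strip
$$
|f'(y)|=\frac{\sinh2a}{|\cosh2a+\cosh2y|}\le\frac{\sinh 2a}{\cosh2a+\cos2\rho}\le\frac{a}{\cos^2\rho}.
$$
Thus $|\operatorname{Im}y_i|\le\rho^3+\beta\rho/(1-\rho^2)\le\rho$, which closes the induction. As $y_i$ is holomorphic and $y_i(0)=0$, the Borel–Carathéodory inequality gives $|y_i|\le2\rho|z|/(\rho^3-|z|)$ for $|z|<\rho^3$. ∎

For a vector valued function $u(z)$ define
$$
\gamma_i=\tfrac12\big(u_i(z+a_i)+u_i(z-a_i)\big)-u_i(z),\qquad
\delta_i=\tfrac12\big(u_i(z+a_i)-u_i(z-a_i)\big),
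$$
$$
x_i=z_i+a_i\cdot u(z),\qquad
\omega_i=\tfrac12\int_{-1}^1a_i\cdot\big(u(z+sa_i)-u(z)\big)\,ds .
$$
The magnetization satisfies the following closed integral equation, a form of the cavity identity (7).

**[Lemma 2].** Take $u=M$. If $Z\ne0$ on the segment from $z-a_i$ to $z+a_i$ and $\cosh(x_i+\omega_i)\ne0$, then
$$
M_i+\gamma_i=(1-\delta_i)\tanh(x_i+\omega_i). \tag{8}
$$

**[Proof].** Since $Z_i^\pm=Z(1\pm M_i)/2$, formula (7) gives
$$
e^{-z_i}Z(z-a_i)\big(1+M_i(z-a_i)\big)=e^{z_i}Z(z+a_i)\big(1-M_i(z+a_i)\big).
$$
Also $Z(z+a_i)/Z(z-a_i)=e^{2(x_i+\omega_i-z_i)}$. Insert $M_i(z\pm a_i)=M_i+\gamma_i\pm\delta_i$ and solve for $M_i+\gamma_i$. ∎

We write (8) as
$$
M=\tanh(z+\beta PM)+R[M],\qquad R_i[u]=-\gamma_i+(1-\delta_i)\tanh(x_i+\omega_i)-\tanh x_i .
$$
For $\tau>0$ set
$$
r=\begin{cases}\tau^{3/2},&\beta\le1,\\ h,&\beta>1,\end{cases}\qquad g=\frac{\varepsilon}{\tau^2},\qquad D=\frac{r\sqrt\tau}{\varepsilon}.
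$$
Here $g$ is the parameter of the Ginzburg criterion. By (3), $h\le Cr$ and $r\le C\tau^{3/2}$, so $g\le C/D$. For $\beta\le1$ we have $D=1/g$.

**[Lemma 3].** There is $D_0=D_0(B)$ such that the following holds if $D\ge D_0$. On $|z-h|\le cr$ the equation $U=\tanh(z+\beta PU)$ has a holomorphic solution with $U(h)=m$ and $|U|\le C\sqrt\tau$, and there
$$
M=U+W+O\big(\sqrt\tau\,(g^2+e^{-cD})\big), \tag{9}
$$
where
$$
W_j=-\sum_iG_{ji}U_i(G_{ii}-1),\qquad G=\big(I-\beta\operatorname{diag}(1-U_i^2)P\big)^{-1}.
$$
Moreover $|W|\le C\sqrt\tau g$.

**[Proof].** *Step 1: the mean-field equation.* Let $Q(y)=\tanh(h+\beta m+y)-m-vy$. For $|y|\le1$ we have $|Q'(y)|\le C|y|(m+|y|)$. By (3) we can fix a small $\alpha=\alpha(B)$ such that
$$
|Q'(y)|\le\frac{\tau}{2(1+B)}\qquad\text{for }|y|\le(1+B)\alpha\sqrt\tau. \tag{10}
$$
Put $r_0=\alpha\tau^{3/2}/8$ and $\zeta=z-h$. The equation $u=\tanh(z+\beta Pu)+\chi$ is equivalent to
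$$
u-m=(I-\beta vP)^{-1}\big(v\zeta+\chi+Q(\zeta+\beta P(u-m))\big).
$$
The inverse has norm $1/\tau$. For $|\zeta|,|\chi|<r_0$ the right side maps the ball $|u-m|\le\alpha\sqrt\tau$ into itself, with Lipschitz constant at most $1/2$. So there is a unique solution $\mathcal U(z,\chi)$ in this ball, and it is holomorphic. Any two points $u,\tilde u$ of the ball that solve the equation with the same $z$ and sources $\chi,\tilde\chi$ satisfy
$$
|u-\tilde u|\le2|\chi-\tilde\chi|/\tau. \tag{11}
$$
Set $U=\mathcal U(\cdot,0)$. Then $\partial_\chi\mathcal U(z,0)=G$ and $\partial_zU=G\operatorname{diag}(1-U_i^2)$. In particular $a_i\cdot\nabla U_i=G_{ii}-1$.

The function $\psi(y)=y^{-1}\tanh(h+\beta y)$ decreases on $y>0$. Evaluating it at $m\pm\alpha'\sqrt\tau$ and using (10), we get for $0<\alpha'\le\alpha$
$$
\psi(y)\ge1+c\alpha'\tau\ \text{ if }0<y\le m-\alpha'\sqrt\tau,\qquad 
\psi(y)\le1-c\alpha'\tau\ \text{ if }y\ge m+\alpha'\sqrt\tau. \tag{12}
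$$

*Step 2: the remainder.* Let $\|\cdot\|_s$ be the supremum norm on $|z-h|<s$, where $s\le r_0$. Call $u$ *admissible* on this ball if it is holomorphic and $\|u-m\|_s\le\alpha\sqrt\tau$. Let $\rho<s$ and suppose $\kappa=\varepsilon/(\rho\sqrt\tau)\le1/(2B)$.

The quantities $\gamma,\delta,\omega$ are linear in $u$, and $|a_i|\le B\varepsilon$. Cauchy's estimate in the direction $a_i$ gives
$$
\|\delta\|_{s-\rho}\le C\sqrt\tau\kappa\|u\|_s,\qquad \|\gamma\|_{s-\rho}+\|\omega\|_{s-\rho}\le C\tau\kappa^2\|u\|_s .
$$
For admissible $u$, both $x_i$ and $x_i+\omega_i$ lie within $(1+B)\alpha\sqrt\tau$ of $h+\beta m$. There $|\tanh|\le C\sqrt\tau$, and its first two derivatives are bounded. Hence, for admissible $u,\tilde u$,
$$
\|R[u]-R[\tilde u]\|_{s-\rho}\le C\tau\kappa\|u-\tilde u\|_s,\qquad \|R[u]\|_{s-\rho}\le C\tau^{3/2}\kappa. \tag{13}
$$

Take $u=U$, $s=r_0$ and $\rho=r_0/2$, so that $\kappa\asymp g$. Then $\delta_i=a_i\cdot\nabla U_i+O(\tau^2g^3)$, and so
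$$
R_i[U]=-U_i(G_{ii}-1)+O(\tau^{3/2}g^2).
$$
For large $D_0$, the function $U^1=\mathcal U(z,R[U])$ is defined and admissible on the ball of radius $r_0/2$. Cauchy's estimate in $\chi$, together with (11) and (13), gives there
$$
U^1=U+W+O(\sqrt\tau g^2),\qquad |W|\le C\sqrt\tau g .
$$
A second use of (13) gives
$$
\|R[U^1]-R[U]\|_{r_0/4}\le C\tau^{3/2}g^2. \tag{14}
$$

*Step 3: $M$ is admissible on a ball of radius $r_1=cr\le r_0/4$.* Suppose first that $\beta<1$ and $h\le c_0(1-\beta)^{3/2}$, with $c_0$ small. Then $m\le h/(1-\beta)$ and $\tau\asymp1-\beta$. By Lemma 1(b), $|M-m|\le Cc_0\sqrt\tau\le\alpha\sqrt\tau$ on $|z-h|\le c_0(1-\beta)^{3/2}$, as required.

In all other cases (3) gives $h\ge cr$, so $\eta=\varepsilon/h\le C\sqrt\tau/D$ is small. We first recall the mean-field bound $M_i(h)\le m$, see [14]. Let $M'$ be the magnetization with spin $i$ removed. By (7),
$$
M_i(h)=\tanh\Big(h+\tfrac12\int_{-1}^1a_i\cdot M'(h+sa_i)\,ds\Big).
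$$
All these fields are positive. The integrand is therefore concave in $s$ by the GHS inequality, and $M'_j(h)\le M_j(h)$ by Griffiths' inequality [15]. Thus $\psi(\max_iM_i(h))\ge1$, which gives $M_i(h)\le m$.

For a lower bound, (6) and Cauchy's estimate give, at $z=h$,
$$
|\gamma_i|\le C\eta^2M_i,\qquad|\delta_i|\le C\eta m,\qquad|\omega_i|\le C\eta^2a_i\cdot M .
$$
Apply (8) at a site where $M_i(h)$ is smallest. Using $\tanh(\theta x)\ge\theta\tanh x$ for $0\le\theta\le1$ and $x\ge0$, we obtain
$$
\psi(\min_iM_i(h))\le1+C(\eta^2+\eta m)\le1+C\tau/D .
$$
By (12), $|M(h)-m|\le\alpha\sqrt\tau/2$ for large $D_0$. Now (6) shows that $M$ is admissible on $|z-h|<ch$.

*Step 4: iteration.* By Lemma 2, (11), (13) and (14), for $\rho<s\le r_1$,
$$
\|M-U^1\|_{s-\rho}\le\frac2\tau\|R[M]-R[U]\|_{s-\rho}\le C\kappa\|M-U^1\|_s+C\sqrt\tau g^2 .
$$
Choose $\rho$ to be a constant multiple of $\varepsilon/\sqrt\tau$, so large that $\kappa\le 1/(2B)$ and $C\kappa\le1/2$. Starting from $s=r_1$, we can iterate at least $cD$ times before the radius falls below $r_1/2$. This gives (9). ∎

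**[Theorem 1].** For every homogeneous ferromagnet satisfying (1) and all $0\le\beta,h\le B$,
$$
|p-\Phi|\le C\,\mathcal E_c ,
$$
with $\Phi$ and $\mathcal E_c$ given by (5).

**[Proof].** We may assume that $\varepsilon$ is small, since otherwise $p$ and $\Phi$ are bounded and $\mathcal E_c\ge\varepsilon^3$. Call $(\beta,h)$ *regular* if $D\ge4D_0$. We take $D_0$ so large that $t=\tau$ whenever $D\ge D_0$. Note that $D$ increases with $h$, and that the line $h=B$ is regular. Put
$$
F=p-p_0-\Psi_1(1-\tau).
$$

At a constant field $G=(I-\beta vP)^{-1}$ has column sums $1/\tau$. So, with $w=w(1-\tau)$,
$$
\Lambda^{-1}\sum_jW_j=-\frac{mw}{\tau}=\partial_h\Psi_1(1-\tau).
$$
By Lemma 3, whenever $D\ge D_0$,
$$
\partial_hF=O\big(\sqrt\tau(g^2+e^{-cD})\big). \tag{15}
$$
We also use the exact relation
$$
\partial_\beta p=\frac1{2\Lambda}\sum_{i,j}P_{ij}\big(M_iM_j+\partial_jM_i\big). \tag{16}
$$
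By Cauchy's estimate, applying $\sum_jP_{ij}\partial_j$ to a term of (9) multiplies its bound by $C\varepsilon/r$.

*The line $h=B$.* Here $\tau,r\ge c$, so (9) and (16) give
$$
\partial_\beta p=\frac{m^2}2-\frac{m^2w}\tau+\frac w{2\beta}+O(\varepsilon^2)
=\partial_\beta\big(p_0+\Psi_1(1-\tau)\big)+O(\varepsilon^2).
$$
Since $F=0$ at $\beta=0$, we get $F(\beta,B)=O(\varepsilon^2)$.

*Regular points.* Integrate (15) from $B$ down to $h$. By (3), $\tau(h')\ge c\big(\tau(h)+(h'-h)^{2/3}\big)$ for $h'\ge h$. So the integral of $\sqrt\tau g^2=\varepsilon^2\tau^{-7/2}$ is $O(\varepsilon^2/\tau^2)$. For $\beta\le1$ we have $e^{-cD}\le Cg^2$. For $\beta>1$ we have $\partial_hD\ge\sqrt\tau/\varepsilon$ and $D\ge cmh/\varepsilon$. Hence
$$
|F|\le C\Big(\frac{\varepsilon^2}{\tau^2}+\mathbf 1_{\{\beta>1\}}\,\varepsilon e^{-cmh/\varepsilon}\Big). \tag{17}
$$
As $w^2\le\varepsilon^2/\tau^2$, this proves the theorem at regular points with $m^2\ge\tau/2$.

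If $m^2<\tau/2$, then $\beta<1$ and $1-\beta\le\tau\le2(1-\beta)$. Lemma 3 then applies along the whole path from $(0,0)$ to $(\beta,0)$ to $(\beta,h)$.

On the first segment $M=U=0$ and $\partial_jU_i=G_{ij}$. Homogeneity gives $G_{ii}-1=w$, so $\partial_jW_i=-w(G^2)_{ij}$. Thus (16) becomes
$$
\partial_\beta p=\frac{w}{2\beta}-\frac{ww'}2+O\Big(\frac{\varepsilon^3}{(1-\beta)^5}\Big),
$$
and integration gives $F(\beta,0)=-w(\beta)^2/4+O(\varepsilon^3/\tau^4)$.

On the second segment, Cauchy's estimate applied to (9) at constant fields gives $|\partial_h^2F|\le Cg^2/\tau$. Also $\partial_hF=0$ at $h=0$. Since $h\le Cm\tau$,
$$
|F(\beta,h)-F(\beta,0)|\le Cg^2h^2/\tau\le Cm^2\varepsilon^2/\tau^3 .
$$
By (4), $w(\beta)^2-w(\beta v)^2$ obeys the same bound. This completes the regular case.

*The other points.* If $D<4D_0$, then either $\beta\le1$ and $t^2\le C\varepsilon$, or $\beta>1$ and $mh\le C\varepsilon$. In both cases $\mathcal E_c\ge c\varepsilon$, so it suffices to show $p-\Phi=O(\varepsilon)$.

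Let $h_1>h$ be the field at which $D=4D_0$, and let $\tau_1$ be the value of $\tau$ there. At $h_1$ we know that $p-\Phi=O(\varepsilon)$, and $h_1\sqrt{\tau_1}\le C\varepsilon$. By convexity and Lemma 3, both $\partial_hp$ and $\partial_hp_0$ lie in $[0,C\sqrt{\tau_1}]$ on $[0,h_1]$. So $p$ and $p_0$ change by $O(\varepsilon)$ on this interval.

By (3), $h_1^{4/3}\le C\varepsilon$. Therefore $\tau_1\le C(|\beta-1|+\sqrt\varepsilon)\le Ct$. Finally, (4) gives $|\Psi'(b)|\le\varepsilon/(1-b)$ for $1-b\ge\sqrt\varepsilon$, so $\Psi$ changes by at most $\varepsilon\log(\tau_1/t)\le C\varepsilon$. ∎

**Remark 1.** Apart from the equality of the row sums, homogeneity was used only in the identity $G_{ii}-1=w$. For any ferromagnet with constant row sums, in particular on any regular graph, Theorem 1 therefore holds with the first two terms of $\mathcal E_c$ replaced by $\varepsilon^2/t^2$.

We now construct cospectral systems with different free energies. Let $\Pi$ be the $3\times3$ matrix with all entries $1/3$, and set
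$$
A_\pm=\Pi\pm\tfrac12(I-\Pi).
$$
Both matrices are circulant and stochastic. The diagonal and off-diagonal entries are $2/3$ and $1/6$ for $A_+$, and $0$ and $1/2$ for $A_-$. The next lemma is a quantitative use of the expansion that underlies reflection positivity [16].

**[Lemma 4].** Let $\mathbf X,\mathbf X'\in\mathbb R^3$ have six independent coordinates, each distributed as a bounded variable $X$ with cumulants $k_j$. Put $Y_\pm=\mathbf E\exp(\mathbf X\cdot A_\pm\mathbf X')$. Then
$$
Y_+-Y_-\ \ge\ \frac{k_3^2}{144}+\frac{(k_4+3k_1k_3)^2}{432}. \tag{18}
$$

**[Proof].** Let $\xi=(X_1+X_2+X_3)/\sqrt3$ and $\mathbf X_\perp=(I-\Pi)\mathbf X$. Then $\mathbf X\cdot A_\pm\mathbf X'=\xi\xi'\pm\frac12\mathbf X_\perp\cdot\mathbf X'_\perp$. Expanding the exponentials and using independence,
$$
Y_+-Y_-=2\sum_{j\ge0}\ \sum_{l\text{ odd}}\frac{\big\|\mathbf E\,\xi^j\mathbf X_\perp^{\otimes l}\big\|_2^2}{j!\,l!\,2^l}.
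$$
Keep only the terms $l=3$, $j=0,1$. In them keep only the component along $f^{\otimes3}$, where $f=(2,-1,-1)/\sqrt6$. The variable $f\cdot\mathbf X$ is centred and uncorrelated with $\xi$, so
$$
\mathbf E(f\cdot\mathbf X)^3=\frac{k_3}{\sqrt6},\qquad \mathbf E\,\xi(f\cdot\mathbf X)^3=\frac{k_4+3k_1k_3}{\sqrt{18}} .
$$
This gives (18). ∎

For a variable with values $\pm1$ a direct computation gives
$$
k_4+3k_1k_3=-2(1-k_1^2). \tag{19}
$$

**Remark 2.** Consider two rings of six sites. The first has coupling $1$ between nearest neighbours and $4$ between opposite sites. The second has only the nearest neighbour coupling $3$. Both have eigenvalues $6,3,3,-3,-3,-6$. Their partition functions are $(2\cosh h)^6Y_\pm$, where $X$ is $\sqrt\beta$ times a free spin in the field $h$. By (18) and (19) they differ for every $\beta>0$ and every $h$. So the labels in Theorem 1 of [1] cannot be dropped.

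Let $\Delta_\varepsilon(\beta,h)$ be the supremum of $|p(P)-p(\tilde P)|$ over all pairs of homogeneous ferromagnets that satisfy (1) and have the same eigenvalues, with multiplicities. Any formula for $p$ in terms of $\beta$, $h$, $\varepsilon$ and the eigenvalues has worst case error at least $\Delta_\varepsilon/2$.

**[Theorem 2].** For $1/B\le\beta\le B$, $0\le h\le B$ and $\varepsilon\le\varepsilon_0(B)$,
$$
c\,\mathcal E_C\le\Delta_\varepsilon(\beta,h)\le C\,\mathcal E_c .
$$
The lower bound is attained by circulant matrices. In particular, for fixed $\beta>0$ and $h$, with constants depending on them, as $\varepsilon\to0$,
$$
\Delta_\varepsilon(\beta,h)\asymp\begin{cases}\varepsilon^3,&h=0,\ \beta<1,\\ \varepsilon^2,&h\ne0,\\ \varepsilon,&h=0,\ \beta\ge1.\end{cases}
$$

**[Proof].** The upper bound is Theorem 1. Below we use Lemma 3 and Theorem 1 with $2B$ in place of $B$.

Choose $n$ coprime to $6$ with $1+1/\varepsilon\le n\le2/\varepsilon$. View $\mathbb Z_{6n}=\mathbb Z_2\times\mathbb Z_3\times\mathbb Z_n$ as two layers of three blocks, each with $n$ sites. For $0<s\le1/2$ let $P_\pm$ have the following entries:

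- $(1-s)/(n-1)$ between distinct sites of one block;
- $s(A_\pm)_{xy}/n$ between a site of block $x$ in one layer and a site of block $y$ in the other;
- zero otherwise.

These matrices are circulant and satisfy (1). On vectors that are constant on blocks, both have the eigenvalues $1-s+s\lambda$ with $\lambda=1,\frac12,\frac12,-\frac12,-\frac12,-1$. All other eigenvalues equal $-(1-s)/(n-1)$. Hence $P_+$ and $P_-$ are cospectral.

Let $Z_\pm$ be their partition functions, and let $Z_n$ be that of $n$ spins with all off-diagonal entries of $P$ equal to $1/(n-1)$. Since $\mathcal E_c$ and $w(1-t)^2$ are $O(1/n)$, Theorem 1 gives
$$
\log Z_n=np_0-\tfrac12\log t+O(1),\qquad \log Z_+\le6np_0-3\log t+C. \tag{20}
$$
For $0\le a\le1$ put $\beta'=\beta(1-s)$ and $h'=h+\beta sa$. Let $S$ be the total spin in the system $Z_n(\beta',h')$, and let $X=\sqrt{\beta s/n}\,(S-an)$. Subtracting $an$ from each block spin in the interaction between the layers gives
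$$
Z_\pm=e^{-3\beta sa^2n}Z_n(\beta',h')^6\,Y_\pm. \tag{21}
$$
By Lemma 4 and $\log(Y_+/Y_-)\ge1-Y_-/Y_+$,
$$
\Delta_\varepsilon\ge\frac{c\,\varepsilon}{Y_+}\Big(k_3^2+(k_4+3k_1k_3)^2\Big). \tag{22}
$$
We make two choices of $a$ and $s$.

*The first two terms of $\mathcal E_C$.* Take $a=m$ and $s=\min(1/2,\ell t)$, where $\ell\ge1$ is a constant to be fixed. Primes denote quantities at $(\beta',h')$. Since $h'+\beta'm=h+\beta m$,
$$
m'=m,\qquad p_0'=p_0+\tfrac12\beta sm^2,\qquad \tau'=s+(1-s)\tau\in[s,3s].
$$
In particular $t'\le3\ell t$. By (20) and (21),
$$
\log Y_+\le3\log(t'/t)+C\le3\log(3\ell)+C .
$$

If $\beta'>1$, then $h'\ge sm\ge\tau'^{3/2}/3$ by (3). So in all cases $r'\asymp\tau'^{3/2}$ and $D'\ge1/(3g')$. Also $g'\le\max(4\varepsilon,\ell^{-2})$. For large $\ell$ and small $\varepsilon$, Lemma 3 therefore applies to one block. It shows that the block magnetization differs from the mean-field one by $O(\sqrt{\tau'}g')$, for constant complex fields within $c\tau'^{3/2}$ of $h'$.

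The $j$-th cumulant of $S$ is $n\,\partial_h^{j-1}M$, and $\beta s/n\asymp\tau'\varepsilon$. By Cauchy's estimate, replacing $M$ by $m$ changes $k_j$ by $O(g'^{j/2})$ for $j\le4$. At $(\beta',h')$ we have
$$
\partial_h^2m=-\frac{2mv}{\tau'^3},\qquad \partial_h^3m=-\frac{2v(1-3m^2)}{\tau'^4}+\frac{12\beta'm^2v^2}{\tau'^5}.
$$
With $y=m/\sqrt{\tau'}$, and with constants independent of $\ell$, it follows that
$$
|k_1|\le C\sqrt{g'},\qquad|k_3|\ge\sqrt{g'}\,(cy-Cg'),\qquad|k_4|\ge g'(c-Cy^2-Cg').
$$

Now fix $\ell$ large and $\varepsilon_0$ small, so that $g'$ is small and $|k_1|\le1$. If $y$ is below a small constant, use the bounds on both $k_3$ and $k_4$. Otherwise the bound on $k_3$ suffices. In either case
$$
k_3^2+(k_4+3k_1k_3)^2\ge c(k_3^2+k_4^2)\ge c(g'^2+y^2g').
$$
As $\tau'\le3\ell t$, (22) yields
$$
\Delta_\varepsilon\ge c\Big(\frac{\varepsilon^3}{t^4}+\frac{m^2\varepsilon^2}{t^3}\Big). \tag{23}
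$$

*The last term.* Let $\beta>1$ and $q=e^{-4mhn}$. It remains to prove $\Delta_\varepsilon\ge c\varepsilon q^2$. Since $m^2\ge\tau$, (23) gives $\Delta_\varepsilon\ge c\varepsilon^2/t^2$. We may therefore assume $\varepsilon/t^2\le g_0q^2$, where $g_0$ is a small constant. Then $t=\tau\asymp m^2$, $g\le g_0q^2$, and $m^2\sqrt n\asymp g^{-1/2}$ is large.

Take $a=0$ and $s=1/(\beta m^2n)$. Then $X=S/(mn)$, $h'=h$ and $|\beta'-\beta|\le n^{-1/2}$. Changing $\beta$ by $O(n^{-1/2})$ changes $t$ by a bounded factor, by (3). Also $\partial_\beta p_0=m^2/2$ is Lipschitz in $\beta$, since $m^2v/\tau\le3/2$. So (20) gives
$$
\log\frac{Z_n(\beta'\pm n^{-1/2},h)}{Z_n(\beta',h)}=\pm\tfrac12m^2\sqrt n+O(1).
$$
The ratio is the expectation of $\exp\big(\pm n^{-1/2}(S^2-n)/(2n-2)\big)$. Consequently
$$
\mathbf E\exp\big(c|X^2-1|/\sqrt g\big)\le C. \tag{24}
$$
For small $g_0$ this implies $Y_+\le(\mathbf Ee^{X^2/2})^6\le C$ and $\mathbf E|X|\le2$.

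Let $\varsigma$ be the sign of $S$, which is defined because $n$ is odd. By (24), the first four moments of $X$ and $\varsigma$ differ by $O(\sqrt g)$. Given $|S|$, the mean of $\varsigma$ is $\tanh(h|S|)\ge0$. So by Jensen's inequality
$$
1-(\mathbf E\varsigma)^2\ge1-\mathbf E\varsigma\ge\mathbf Ee^{-2h|S|}\ge q .
$$
By (19), $|k_4+3k_1k_3|\ge2q-C\sqrt g\ge q$ for small $g_0$. Now (22) gives $\Delta_\varepsilon\ge c\varepsilon q^2\ge c\varepsilon e^{-16mh/\varepsilon}$. ∎

**Remark 3.** The lower bound persists in arbitrarily large volumes. Taking $k$ disjoint copies of $P_\pm$, with $k$ coprime to $6n$, gives cospectral circulant matrices with unchanged free energies.

**Remark 4.** There is no such result for antiferromagnets at low temperature. On $\mathbb Z_6\times\mathbb Z_n$, for $k=1,2$, take the entries $\big(1-\cos(\pi k(x-y)/3)\big)/(6n)$ between sites of blocks $x$ and $y$. Both matrices have the nonzero eigenvalues $1,-\frac12,-\frac12$. If $u_x$ are the block averages, then
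$$
\frac{\sigma\cdot P\sigma}{\Lambda}=\frac1{36}\Big(\big|\sum_xu_x\big|^2-\big|\sum_xu_xe^{i\pi kx/3}\big|^2\Big).
$$
This is affine in each $u_x$, and its minimum is $-4/9$ for $k=1$ and $-1/3$ for $k=2$. For $\beta<0$ and $h=0$ the two free energies thus differ by at least $|\beta|/18-\log2$, however large $n$ is.

The examples giving $\Delta_\varepsilon\asymp\varepsilon$ have a fraction of order $\varepsilon$ of their eigenvalues very close to $1$. Without this accumulation, the term of order $\varepsilon$ in $\Phi$ is correct everywhere.

**[Theorem 3].** Consider a sequence of homogeneous ferromagnets satisfying (1) with $\varepsilon\to0$, such that
$$
\lim_{\eta\downarrow0}\ \limsup\ \varepsilon^{-1}\mu([1-\eta,1])=0. \tag{25}
$$
Then $\sup_{0\le\beta,h\le B}|p-\Phi|=o(\varepsilon)$.

**[Proof].** Suppose that $|p-\Phi|\ge c_1\varepsilon$ at points $(\beta,h)$ along a subsequence. Constants may now depend on $c_1$. Put
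$$
t_0=|\beta-1|+\sqrt\varepsilon,\qquad h_0=\varepsilon/\sqrt{t_0}\le\varepsilon^{3/4}.
$$
At a field $xh_0\le B$ with $x\ge1$, (3) gives $\tau\ge ct_0$ and $D\ge cx$, and so $\mathcal E_c\le C\varepsilon/x$. Theorem 1 therefore forces $h\le Ch_0$. It also forces $\beta>1$ or $t_0\le C\sqrt\varepsilon$.

To reach a contradiction it suffices to show that, for each fixed $x>0$, the function $p-\Phi$ varies by $o(\varepsilon)$ over the fields in $[0,xh_0]$. From here on constants may also depend on $x$.

Since $\partial_h\tau\le C\tau^{-1/2}\le Ch^{-1/3}$, the quantity $t$ varies by $O(\sqrt\varepsilon)$ on this interval. For $1-b\ge\sqrt\varepsilon$, (4) and $\int\lambda\,d\mu=0$ give
$$
|\Psi'(b)|\le\frac wb\le\int\frac{\lambda^2}{1-b\lambda}\,d\mu\le\frac\varepsilon\eta+\frac{\mu([1-\eta,1])}{\sqrt\varepsilon}.
$$
By (25), $\Psi(1-t)$ varies by $o(\varepsilon)$.

Now fix the field $h=xh_0$, and let $M$ be the common value of the $M_i(h)$. By (3), $m^2\asymp\tau\asymp t_0$, and $m^2/\tau$ is bounded below uniformly in $x\ge1$. Lemma 3 gives $M\asymp\sqrt{t_0}$ for large $x$. Harnack's inequality and Lemma 1(a) extend this to every fixed $x>0$. As $M$ and $m$ increase with $h$, dominated convergence reduces the claim for $p-p_0$ to
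$$
M-m=o(\sqrt{t_0}). \tag{26}
$$

Let $\varphi=(P\sigma)_i$. By (6) and Cauchy's estimate, the $j$-th cumulant of $\varphi$ is $O(M(\varepsilon/h)^{j-1})=O(t_0^{j/2})$. So every fixed moment of $\varphi/\sqrt{t_0}$ is bounded. In the same way, the covariance matrix of the spins has operator norm $O(M/h)=O(t_0/\varepsilon)$. With $f(\lambda)=\lambda^2\mathbf 1_{\{\lambda<1-\eta\}}$, homogeneity gives
$$
\operatorname{Var}\varphi\le\Lambda^{-1}\langle\sigma\cdot f(P)\sigma\rangle+C\,t_0\,\varepsilon^{-1}\mu([1-\eta,1]). \tag{27}
$$
We show that the first term is $o(t_0)$ for fixed $\eta$. After passing to a subsequence there are two cases.

*Case $t_0\to0$.* Conditioning on all spins except $\sigma_i$, and using $(P^2)_{ii}\le\varepsilon$, gives
$$
\big\langle(\sigma_i-\tanh(h+\beta\varphi))(P^2\sigma)_i\big\rangle=O(\varepsilon).
$$
In $L^2$, the difference $\tanh(h+\beta\varphi)-\varphi$ is $O(t_0^{3/2})$ and $(P^2\sigma)_i$ is $O(\sqrt{t_0})$. Averaging over $i$ gives $\Lambda^{-1}\langle\sigma\cdot(P^2-P^3)\sigma\rangle=O(t_0^2)$. This suffices, since $\eta f(\lambda)\le\lambda^2-\lambda^3$ on $[-1,1]$.

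*Case $t_0\ge c$.* We use Theorem 1.1 of [6]: for a real symmetric $J$ with zero diagonal,
$$
\log\sum_\sigma e^{\sigma\cdot J\sigma/2}\le\max_{u\in[-1,1]^\Lambda}\Big\{\tfrac12u\cdot Ju+\sum_iH(u_i)\Big\}+3\Lambda^{2/3}(\operatorname{Tr}J^2)^{1/3}.
$$
The matrix $\beta(P+\eta f(P))$ has largest eigenvalue $\beta$ and diagonal entries $O(\varepsilon)$, and the trace of its square is $O(\Lambda\varepsilon)$. Since $h\to0$, its free energy is at most $p_0+o(1)$. On the other hand $p\ge p_0$ by the variational principle. Jensen's inequality now gives $\beta\eta\,\Lambda^{-1}\langle\sigma\cdot f(P)\sigma\rangle=o(1)$, and $\beta>1$ in this case.

Letting $\eta\downarrow0$ in (27), we get $\operatorname{Var}\varphi=o(t_0)$. By the moment bounds, also $\langle|\varphi-M|^3\rangle=o(t_0^{3/2})$. Expand the identity $M=\langle\tanh(h+\beta\varphi)\rangle$ about $\varphi=M$, where the second derivative is $O(\sqrt{t_0})$. This gives $M=\tanh(h+\beta M)+o(t_0^{3/2})$, that is, $\psi(M)=1+o(\tau)$. Now (12) gives (26). ∎

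**Remark 5.** For nearest neighbour interactions on a $d$-dimensional periodic square lattice with sides at least $3$, we have $\int\lambda^2d\mu=\varepsilon=1/(2d)$ and $\int\lambda^4d\mu=O(\varepsilon^2)$. So (25) holds and $\Psi(b)=b^2\varepsilon/4+o(\varepsilon)$ for $b\le1-\sqrt\varepsilon$. Hence, as $d\to\infty$,
$$
p=p_0+\frac{\beta^2(1-m^2)^2}{8d}+o(1/d),
$$
uniformly in the volume and in $0\le\beta,h\le B$.

Condition (25) also holds in any fixed dimension for equal couplings over a cube of radius $R\to\infty$, when the side of the torus divided by $R$ tends to infinity. Indeed, for small $\eta$, an eigenvalue above $1-\eta$ requires a wave vector of size $O(\sqrt\eta/R)$. For these systems the ring sum of [2,3], cut off at $t=\sqrt\varepsilon$, is the true first correction to mean field, including at the critical point.

**Conclusions.** For homogeneous Ising ferromagnets, the unlabelled eigenvalues of the coupling matrix determine the free energy to the accuracy (5), and in the worst case to no better accuracy. The formula $\Phi$ attains it in every dimension and volume, with no assumption of a spectral gap. For $\beta\le1$, and for $h=0$, the upper and lower bounds agree up to constant factors uniformly through the critical region. For $\beta>1$ and $h>0$ they differ, in addition, in the constant in the exponential term. We have not determined that constant. Our lower bounds use unequal couplings, and we do not know whether they can be attained by unweighted graphs.
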